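# A short proof of Cartan's theorem for quaternionic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every chain-preserving bijection of the boundary of quaternionic hyperbolic $n$-space, $n\ge 2$, is projective unitary. No regularity is assumed. The proof uses neither the fundamental theorem of affine geometry nor that of projective geometry. It rests on one $2\times2$ matrix identity and on the fact that every nonzero quaternion is a quotient of two imaginary quaternions.

## 1. The theorem and earlier work

Let $n\ge2$. Let $V=\mathbb H^{n-1}$, a right vector space with Hermitian product $\langle z,z'\rangle=\sum\bar z_kz'_k$. On $\mathbb H\times V\times\mathbb H$ consider the form
$$q(a,z,b)=|z|^2-2\operatorname{Re}(\bar ab).$$
In the right projective space $\mathbb P^n(\mathbb H)$, quaternionic hyperbolic space is $\{q<0\}$ and its boundary is $S=\{q=0\}$. Let $G=\mathrm{PU}_q$.

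A *chain* is the intersection of $S$ with a projective line that meets hyperbolic space. Since $q$ has signature $(n,1)$, these lines are exactly the lines through two distinct points of $S$. Thus two distinct points of $S$ lie on exactly one chain.

**Theorem.** *Every bijection of $S$ that maps chains to chains is the restriction of an element of $G$.*

This is the rigidity theorem of Parkkonen and Paulin [PP, Theorems 1.1 and 3.3]. The counting and equidistribution results of that paper are independent of it and are not treated here.

**Earlier proofs.** The complex analogue is due to É. Cartan [C]; see [G, Theorem 4.3.12]. Parkkonen and Paulin project $S\setminus\{\infty\}$ to $V$. They recover the real lines of $V$ from the projected chains and apply the fundamental theorem of real affine geometry. The resulting affine map must then be shown to come from $G$, which takes further work (see §4).

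In incidence geometry, $S$ with its chains is called a hermitian unital. Stroppel and Van Maldeghem [SV] determined the automorphisms of many such unitals. Stroppel [S, Theorem 8.1] treated quaternion algebras with the standard involution, using affine parts of orthogonal polar spaces. Knarr and Stroppel [KS] treated unitals in planes over composition algebras, using automorphisms of the group generated by the translations.

**What is new.** The contribution is the proof. Semilinearity of the induced map of $V$ is obtained first, from a matrix identity. Additivity then follows from the single scalar $-1$. No auxiliary geometry has to be reconstructed, and all dimensions are handled at once. Beyond linear algebra, we need only that automorphisms of $\mathbb H$ are inner, and we include a proof of this. Section 5 also weakens the hypothesis to "maps chains *into* chains" and recovers Cartan's complex theorem.

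**Borrowed ideas.** The projection to $V$ and the case $\varphi=\mathrm{id}$ of Lemma 1 are in [PP]. Describing translations by incidence is standard for unitals [KS]. The matrices $m_t$ below are the usual Weyl elements of a rank one group, and their products are known as Hua maps in the theory of Tits's Moufang sets.

## 2. Notation

The points of $S$ are $\infty=[1:0:0]$ and the points $(w,z):=[w:z:1]$ with $2\operatorname{Re}w=|z|^2$. We call $z$ the *projection* of $(w,z)$, and put $o=(0,0)$.

The following linear maps preserve $q$, so they give elements of $G$.

| Name | Image of $(a,z,b)$ | Action on $S$ |
|---|---|---|
| $h_p$, for $p=(w_0,z_0)\in S$ | $(a+\langle z_0,z\rangle+w_0b,\ z+z_0b,\ b)$ | $(w,z)\mapsto(w+\langle z_0,z\rangle+w_0,\ z+z_0)$ |
| $d_\mu$, for $\mu\in\mathbb H^\times$ | $(\bar\mu a,\ z,\ \mu^{-1}b)$ | $(w,z)\mapsto(\bar\mu w\mu,\ z\mu)$ |
| $g_A$, for $A=rU$ with $r>0$, $U\in \mathrm{Sp}(n-1)$ | $(ra,\ Uz,\ b/r)$ | $(w,z)\mapsto(r^2w,\ Az)$ |
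| $\iota$ | $(b,z,a)$ | exchanges $o$ and $\infty$ |

The first three fix $\infty$, and $h_p(o)=p$. Hence $G$ is $2$-transitive on $S$. For $t\in\operatorname{Im}\mathbb H$ put $u_t=h_{(t,0)}$, so that $u_t(w,z)=(w+t,z)$.

The chains through $\infty$ are the sets $C_z$, $z\in V$, consisting of $\infty$ and all points with projection $z$. If $z\ne0$, the chain through $o$ and $(w,z)$ consists of the points $(w\lambda,z\lambda)$ with $|z|^2|\lambda|^2=2\operatorname{Re}(w\lambda)$. Its projection is therefore
$$z\Sigma,\quad\text{where $\Sigma\subset\mathbb H$ is the sphere through $0$ with centre }\bar w/|z|^2.\tag{1}$$

Let $\Gamma\supset G$ be the set of bijections of $S$ that map chains to chains. It is a group, because two points determine a chain. If $f\in\Gamma$ fixes $\infty$, it permutes the chains $C_z$. It thus *induces* a bijection $\varphi$ of $V$, defined by $f(C_z)=C_{\varphi(z)}$. This construction respects composition.

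## 3. Proof of the theorem

**Lemma 1.** *Suppose that $f\in\Gamma$ fixes $o$ and $\infty$ and induces an $\mathbb H$-linear map $\varphi$. Then, for $z\neq0$,*
$$f(w,z)=\big(c(z)\,w,\ \varphi(z)\big),\qquad c(z)=|\varphi(z)|^2/|z|^2 .$$
*If $c$ is constant, then $f=g_\varphi$.*

*Proof.* Write $f(w,z)=(w',\varphi(z))$. The chain through $o$ and this point has projection $\varphi(z\Sigma)=\varphi(z)\Sigma$. Comparing centres in (1) gives $w'/|\varphi(z)|^2=w/|z|^2$, which is the formula.

If $c$ is constant, then $g_\varphi$ is defined and agrees with $f$ off $C_0$. Every chain other than $C_0$ has at least two points off $C_0$, so it has the same image under $f$ and $g_\varphi$. Every point is the intersection of two such chains, so $f=g_\varphi$. ∎

For $p\in S$, let $T_p$ be the group of elements of $\Gamma$ that fix $p$ and map every chain through $p$ to itself. By definition,
$$fT_pf^{-1}=T_{f(p)}\qquad(f\in\Gamma).\tag{2}$$
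Clearly $u_t\in T_\infty$. Conversely, any $f\in T_\infty$ sends $o$ to some $(t,0)$. Then $u_{-t}f$ fixes $o$ and $\infty$ and induces the identity, so it is the identity by Lemma 1. Therefore
$$T_\infty=\{u_t:t\in\operatorname{Im}\mathbb H\},\qquad T_o=\iota T_\infty\iota.\tag{3}$$

**Lemma 2.** *Suppose that $f\in\Gamma$ fixes $o$ and $\infty$ and induces $\varphi$. There is a multiplicative bijection $\sigma$ of $\mathbb H$ such that*
$$\varphi(z\lambda)=\varphi(z)\sigma(\lambda)\qquad(z\in V,\ \lambda\in\mathbb H).\tag{4}$$
*Moreover, $\varphi(-z)=-\varphi(z)$.*

*Proof.* Let $K$ be the group generated by $T_o$ and $T_\infty$. Let $D$ be the subgroup of $K$ fixing both $o$ and $\infty$. By (2), $f$ normalises $D$. We claim that the maps of $V$ induced by $D$ are exactly the multiplications $z\mapsto z\lambda$ with $\lambda\in\mathbb H^\times$.

By (3), $K$ is generated by the maps that leave the homogeneous coordinate $z$ unchanged and act on the column $\binom ab$ by $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$, with $t$ imaginary. A product of these that fixes $o$ and $\infty$ has a diagonal matrix $\operatorname{diag}(\alpha,\beta)$, so it induces $z\mapsto z\beta^{-1}$.

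Conversely, for nonzero imaginary $s$ and $t$, the group $K$ contains
$$m_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-t^{-1}&1\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}=\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix}.$$
So $D$ contains $m_sm_{-t}=\operatorname{diag}(st^{-1},s^{-1}t)$, which induces $z\mapsto zt^{-1}s$. Given $\lambda\ne0$, the single real linear equation $\operatorname{Re}(t\lambda)=0$ has a nonzero solution $t\in\operatorname{Im}\mathbb H$. Taking $s=t\lambda$ proves the claim.

Thus conjugation by $\varphi$ permutes the multiplications by nonzero scalars. Setting $\sigma(0)=0$, we get (4) with $\sigma$ bijective, and (4) shows that $\sigma$ is multiplicative. Finally $\sigma(-1)=-1$, since $-1$ is the only element of order $2$ in $\mathbb H^\times$. ∎

*Proof of the Theorem.* Let $f\in\Gamma$. By $2$-transitivity, we may assume that $f$ fixes $o$ and $\infty$. Take $\varphi$ and $\sigma$ as in Lemma 2.

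Let $x\in V$, and let $p\in S$ have projection $x$. The map $h_{f(p)}^{-1}fh_p$ fixes $o$ and $\infty$ and induces $z\mapsto\varphi(x+z)-\varphi(x)$. By Lemma 2 this induced map is odd, that is,
$$\varphi(x+z)+\varphi(x-z)=2\varphi(x).$$
Taking $z=x$ shows that the right side equals $\varphi(2x)$. Hence $\varphi$ is additive.

By (4), $\sigma$ is additive too, so it is a ring automorphism of $\mathbb H$. Hence $\sigma(\lambda)=\mu\lambda\mu^{-1}$ for some $\mu\neq0$, and $z\mapsto\varphi(z)\mu$ is $\mathbb H$-linear. Replacing $f$ by $d_\mu f$, we may assume that $\varphi$ itself is $\mathbb H$-linear, so that Lemma 1 applies.

By (2) and (3), $fu_i=u_tf$ for some imaginary $t$. Evaluating both sides at a point $(w,z)$ with $z\ne0$ gives $c(z)\,i=t$. So $c$ is constant, and $f=g_\varphi\in G$ by Lemma 1. ∎

*Why automorphisms of $\mathbb H$ are inner.* We recall the classical argument. A ring automorphism $\sigma$ preserves the centre $\mathbb R$. There it fixes $\mathbb Q$ and preserves squares, hence order, so it fixes $\mathbb R$ pointwise. Let $B=\{1,i,j,k\}$ and $\mu_x=\sum_{e\in B}\sigma(e)\,x\,e^{-1}$. Left multiplication by $b\in B$ permutes $B$ up to signs, so $\sigma(b)\mu_xb^{-1}=\mu_x$. By linearity, $\sigma(\lambda)\mu_x=\mu_x\lambda$ for all $\lambda$. Since $\sum_{x\in B}xyx^{-1}=4\operatorname{Re}y$, we have $\sum_{x\in B}\mu_xx^{-1}=4$. So some $\mu_x$ is nonzero.

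## 4. Comparison with the affine approach

These comments refer to the February 2020 arXiv text of [PP]; I have not compared it with the journal version.

After applying the fundamental theorem of affine geometry, that text asserts that affine transformations of $V$ are induced by elements of $G$ fixing $\infty$. However, such elements induce only the maps $z\mapsto Uz\lambda+z_0$, with $U\in\mathrm{Sp}(n-1)$ and $\lambda\in\mathbb H^\times$.

It is not enough to add that $\varphi$ permutes the projected chains. By (1), the projections of the chains missing $\infty$ are the round $3$-spheres lying in quaternionic affine lines. Both of the following maps permute these spheres, and neither is induced by $G$:

- for $n=2$, the map $z\mapsto\bar z$, which reverses orientation;
- for $n=3$, the map $(z_1,z_2)\mapsto(z_1,2z_2)$, which is not a similarity.

A complete proof along that route must therefore do five things: recover the real lines, invoke the fundamental theorem, pass from real linearity to quaternionic semilinearity, exclude non-similarities, and return from $V$ to $S$. In §3, Lemma 2 and the midpoint identity replace the first three steps, including the fundamental theorem itself. The formula of Lemma 1 handles the last two.

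## 5. Two complements

Neither is needed for the Theorem.

### Mapping chains into chains suffices

**Proposition.** *A bijection $f$ of $S$ that maps every chain into a chain belongs to $G$.*

*Proof.* Call $X\subset S$ *full* if it contains the chain through any two of its points. We first show that a nonempty full set is the intersection of $S$ with a projective subspace.

We may assume that $\infty\in X$, so that $X=\{\infty\}\cup\bigcup_{z\in Z}C_z$ for some $Z\subset V$. It suffices to show that $Z$ contains the quaternionic affine line through any two of its points. After applying some $h_p$, these points are $0$ and $z$. As $w$ varies, the spheres $\Sigma$ in (1) run through all spheres containing $0$ and $1$. So $z\lambda\in Z$ for every nonreal $\lambda$. Applying this again with $zi$ in place of $z$ gives the real multiples of $z$ as well.

Now suppose that three points not on a chain have their images on a chain. Extend them to $n+1$ points of $S$ spanning $\mathbb P^n(\mathbb H)$. The images of these points lie in a hyperplane $P$. The set $f^{-1}(P\cap S)$ is full and spans $\mathbb P^n(\mathbb H)$, so it equals $S$. This contradicts surjectivity.

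Hence if $f(C)\subset C'$ for chains $C$ and $C'$, then $f^{-1}(C')=C$. So $f$ maps chains onto chains, and the Theorem applies. ∎

### Cartan's complex theorem

Replace $\mathbb H$ by $\mathbb C$. Lemma 1 and (1)–(3) are unchanged. The matrices arising in Lemma 2 now have real diagonal entries and imaginary off-diagonal entries, so $D$ induces exactly the multiplications by $\mathbb R^\times$. The same argument shows that $\varphi$ is additive and that $\sigma$ is an automorphism of $\mathbb R$. Thus $\varphi$ is $\mathbb R$-linear.

For $z\neq0$, (1) shows that $\varphi$ maps a circle in $z\mathbb C$ onto a circle in $\varphi(z)\mathbb C$. It is therefore a similarity between these planes, so $\varphi(zi)=\pm\varphi(z)i$. The sign does not depend on $z$, because $V$ is not a union of two proper real subspaces.

After composing $f$ with complex conjugation if necessary, $\varphi$ is $\mathbb C$-linear, and the last paragraph of the proof of the Theorem applies. So, for every $n\ge2$, a chain-preserving bijection in the complex case is projective unitary or antiunitary.
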